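\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\mn}{\mu_{\mathrm{Norm}}}
\newcommand{\lan}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
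\DeclareMathOperator{\Vol}{Vol}

\title{A Short Proof of the Complexity Formula for the $p$-spin\\
Hamiltonian with a Non-Rotationally Invariant Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lu, and Sen obtained a variational formula for the expected number of
critical points of the pure $p$-spin Hamiltonian on $\R^N$ confined by a
polynomial-type potential. We give a short proof of their theorem under the same
assumptions. Its main inputs are the Kac-Rice formula, Pastur's deformed
semicircle law, and Sanov's theorem. It does not truncate the Hessian, and it uses
neither the stability of the matrix Dyson equation nor any new large deviation
principle.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

\noindent The annealed complexity of a random Hamiltonian is the exponential growth
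rate of its expected number of critical points. It was computed from the Kac-Rice
formula for isotropic fields with radial potentials in \cite{Fyo04,FW07}, and for
spherical spin glasses in \cite{ABC13,AB13}. Motivated by the Gaussian
$\ell^q$-Grothendieck problem, Chen, Lu, and Sen \cite{CLS} considered a model whose
potential acts on each coordinate separately. For an integer $p\ge2$ and i.i.d.\
standard normal $g_{i_1,\dots,i_p}$, it is defined on $\R^N$ by
\[
H_N(\sigma)=X_N(\sigma)-\sum_{i=1}^NV(\sigma_i),\qquad
X_N(\sigma)=\frac1{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N
g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
\]
The purpose of this paper is to give a simpler proof of their main theorem.

Let $\Crt_N(J)$ count the critical points $\sigma$ of $H_N$ with $H_N(\sigma)\in J$.
Write $\cP(\R)$ for the probability measures on $\R$, and let $\cP_s(\R)$ consist of
those for which $m_s(\mu)=\int|x|^s\,d\mu$ is finite. The standard Gaussian law is
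$\mn$, and the semicircle law on $[-2,2]$ is $\msc$. We impose the hypotheses of
\cite{CLS} throughout.

\begin{assumption}\label{ass}
The potential $V\colon\R\to[0,\infty)$ is even and $C^2$. There are constants
$c_1>0$, $q>p$, and $q_2\ge q_1>p$ for which:
\begin{enumerate}[label=($\dagger$.\arabic*)]
\item\label{V1} each of $V(x)$, $xV'(x)$, $x^2V''(x)$ lies between
$c_1^{-1}(|x|^{q_1}+|x|^{q_2})$ and $c_1(|x|^{q_1}+|x|^{q_2})$;
\item\label{V2} $xV'(x)\ge qV(x)$ for $x>0$;
\item\label{V3} $xV''(x)\ge(q-1)V'(x)$ for $x>0$.
\end{enumerate}
(If \ref{V2} and \ref{V3} hold with different values of $q$, take the smaller one.)
\end{assumption}

Put $U(x)=p^{-1}xV'(x)-V(x)$ and
$\fD(u)=\{\mu\in\cP(\R)\mid\int U\,d\mu\ge u\}$. Let
$g_t=t^{2-p}V''/\sqrt{p(p-1)}$ for $t>0$, and $g_0=0$. With $\boxplus$ denoting free
additive convolution, set
\[
\Phi(\nu)=\int_\R\log|\lambda|\,(\nu\boxplus\msc)(d\lambda).
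\]
For $\mu\in\cP_{2q_2-2}(\R)$ with $t=\sqrt{m_2(\mu)}>0$, define
\begin{align}
f(\mu)&=\frac1{2p^2t^{2p}}\Big(pt^2\int V'(x)^2\,d\mu
-(p-1)\Big(\int xV'(x)\,d\mu\Big)^2\Big),\notag\\
\cI(\mu)&=\frac12\log(p-1)+\frac12-f(\mu)+\Phi\big((g_t)_*\mu\big)
-\KL(\mu\,\|\,\mn)-\frac12(1-t^2+2\log t),\label{eq:I}
\end{align}
where $\KL$ is the Kullback-Leibler divergence. The sum
$-f(\mu)+\Phi((g_t)_*\mu)$ is called $\varphi(t,\mu)$ in \cite{CLS}.

\begin{theorem}[{\cite[Theorem 1.3 and Proposition 1.4]{CLS}}]\label{thm:main}
Under Assumption \ref{ass}, for every integer $p\ge2$ and every $u\ge0$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1N\log\E\big[\Crt_N([Nu,\infty))\big]
=\sup\{\cI(\mu)\mid\mu\in\cP_{2q_2-2}(\R)\cap\fD(u)\},
\end{equation}
and this quantity is finite. In addition,
\[
\lim_{N\to\infty}\frac1N\log\E[\Crt_N(\R)]
=\lim_{N\to\infty}\frac1N\log\E\big[\Crt_N([0,\infty))\big]
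=\sup\{\cI(\mu)\mid\mu\in\cP_{2q_2-2}(\R)\}.
\]
\end{theorem}

\begin{remark}
At $\mu=\delta_0$, the expression \eqref{eq:I} reads $\infty-\infty$. We set
$\cI(\delta_0)=-\infty$, the value taken at all other singular measures. Since
$\delta_0\in\fD(u)$ only for $u=0$, Lemma \ref{lem:ends}(iii) below shows that any
value up to $\frac12\log(p-1)$ would give the same suprema.
\end{remark}

We end the introduction by comparing the argument with earlier work. The only other
proof of Theorem \ref{thm:main} known to us is the one in \cite{CLS}; see Table
\ref{table}. We keep its starting point: the integral representation in Proposition
\ref{prop:KR}, and the positivity of the Schur complement appearing there, are due
to \cite{CLS}. We rederive both, using Euler's identity to shorten the conditioning.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{2.9cm}|p{6.7cm}|p{5.2cm}|}
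\hline
Step & In \cite{CLS} & Here\\ \hline
Hessian spectrum & Truncation, stability of the matrix Dyson equation, removal of
the truncation & Pastur's theorem along convergent sequences\\ \hline
Small eigenvalues & Optimal Wegner estimate of \cite{APSSS} & One integration by
parts\\ \hline
Upper bound & Tilted measures, a joint large deviation principle in Wasserstein
topology, a Varadhan-type theorem & Sanov's theorem on weakly compact sets\\ \hline
Lower bound & The same tools, and a matching of two suprema & Law of large
numbers\\ \hline
\end{tabular}
\caption{The two proofs of Theorem \ref{thm:main}.}\label{table}
\end{table}

Regularizing the logarithm and applying concentration of measure \cite{GZ00} is an
established way to treat random determinants, see \cite{BBM22,BCG24,CLS}. The closest
result to our Proposition \ref{prop:det} is \cite[Theorem 1.2]{BCG24}, which gives a
rate of convergence when the mean matrix has norm at most $N^{1-\delta}$. We need no
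rate and do not use it. Our bound \eqref{eq:small} on small eigenvalues is weaker
than the one in \cite{APSSS}. Its proof is a finite-dimensional form of the
conjugate-variable argument for regularity of spectral distributions in free
probability, see \cite{CS16,BM20}. The change of measure and the covering in Section
\ref{sec:var} are the usual ones from the proofs of Cram\'er's theorem and Varadhan's
lemma \cite{DZ}. Our contribution is to show that these soft tools suffice.

\section{Notation and Structure}

\subsection{Notations}

\begin{itemize}
\item We fix $r=2q_2-2$, $\alpha=2/q_2$, and $\beta=q_2-p$. Thus $r>q_2>2$,
$0<\alpha<1$, and $\beta>0$. Positive constants $c,C$ depend only on $p$ and $V$ and
may change from line to line.
\item For $\sigma\in\R^N$, let $L_\sigma=N^{-1}\sum_i\delta_{\sigma_i}$ and
$t_\sigma=\|\sigma\|_2/\sqrt N=\sqrt{m_2(L_\sigma)}$. The space $\cP(\R)$ always
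carries the weak topology, metrized by the L\'evy distance $d_{\mathrm L}$.
\item For a symmetric matrix $A$, $\mu_A$ is the empirical measure of its eigenvalues
$\lambda_1(A)\le\lambda_2(A)\le\cdots$, and $\|A\|_{\mathrm F}=(\Tr A^2)^{1/2}$. We
write $A\preceq A'$ if $A'-A$ is positive semidefinite.
\item We take $N\ge2$ and $n=N-1$. The $n\times n$ GOE matrix $G$ is normalized by
$\E G_{ij}^2=(1+\delta_{ij})/N$. Equivalently, $\sqrt{N/2}\,G$ is a standard Gaussian
vector in the space of symmetric matrices with norm $\|\cdot\|_{\mathrm F}$. Note
that $\E\|G\|_{\mathrm F}^2=n$.
\item For $\mu\in\cP_r(\R)$ with $t=\sqrt{m_2(\mu)}>0$, we split \eqref{eq:I} as
$\cI=\Lambda+h$, where
\[
\Lambda(\mu)=\frac12\log\frac{p-1}{2\pi t^2}-f(\mu)+\Phi\big((g_t)_*\mu\big),\qquad
h(\mu)=\frac12\log(2\pi)+\frac{t^2}2-\KL(\mu\,\|\,\mn).
\]
Here $h$ is the differential entropy: if $h(\mu)>-\infty$, then $\mu$ has a density
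$\psi$ with $\log\psi\in L^1(\mu)$, and $h(\mu)=-\int\log\psi\,d\mu$.
\end{itemize}

\subsection{Sketch of Proof}

\noindent The Kac-Rice formula gives a density $\rho_N$ for the mean number of
critical points. On the set where $L_\sigma\approx\mu$, this density is about
$e^{N\Lambda(\mu)}$, and the set has volume about $e^{Nh(\mu)}$. Two observations
turn this picture into a proof.

\medskip\noindent\textbf{Observation 1: Semicontinuity is enough.}
The factor $e^{-Nf(L_\sigma)}$ in $\rho_N$ confines $L_\sigma$ to a set
$\{m_r\le M\}$, which is weakly compact. On this set, the only integral in $f$ that
is not weakly continuous is $\int V'(x)^2\,d\mu$. It is lower semicontinuous, which
is the direction needed for the upper bound. For the lower bound, we sample the
coordinates independently from $\mu$, and then this integral converges as well.

\medskip\noindent\textbf{Observation 2: Compactness supplies the uniformity.}
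To bound $\rho_N$ on a compact set of empirical measures, it suffices to follow
sequences along which $L_\sigma$ converges. Along such a sequence, the limiting
spectrum of the Hessian is given by Pastur's theorem, which allows unbounded mean
matrices. It remains to check that $\log|\lambda|$ is uniformly integrable.

\subsection{Structure of the Paper}

\noindent Section \ref{sec:KR} computes $\rho_N$, Section \ref{sec:det} treats the
determinant in it, and Section \ref{sec:var} proves Theorem \ref{thm:main}. The
classical results that we quote are stated in Appendix \ref{app}. No result of
\cite{CLS} is assumed.

\section{First Moment of the Complexity}\label{sec:KR}

\noindent Fix $\sigma\ne0$. Write $t=t_\sigma$, $\hat\sigma=\sigma/\|\sigma\|_2$, and
$\kappa=\sqrt{p(p-1)}\,t^{p-2}$. Let $B$ be an $N\times n$ matrix whose columns form
an orthonormal basis of $\sigma^\perp$. With the convention $V'(0)/0=0$, define
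\begin{gather*}
D=\kappa^{-1}\diag\big(V''(\sigma_i)\big)=\diag\big(g_t(\sigma_i)\big),\qquad
S=D-(p-1)\kappa^{-1}\diag\big(V'(\sigma_i)/\sigma_i\big),\\
a=a(\sigma)=\lan{S\hat\sigma,\hat\sigma},\qquad b=B^\top S\hat\sigma,\qquad
A(\sigma)=B^\top DB-a^{-1}bb^\top.
\end{gather*}
By \ref{V1}, \ref{V3}, and evenness, $0\le V'(x)/x\le V''(x)/(q-1)$ for all $x$. Hence
\begin{equation}\label{eq:S}
0\preceq\frac{q-p}{q-1}D\preceq S\preceq D.
\end{equation}
Now $\lan{D\hat\sigma,\hat\sigma}$ is a constant multiple of
$t^{-p}\int x^2V''(x)\,dL_\sigma$, and $t^s\le m_s(L_\sigma)\le N^{s/2}t^s$ for
$s\ge2$. So \ref{V1} gives
\begin{equation}\label{eq:a}
c\,t^{q_1-p}\le a(\sigma)\le CN^{q_2/2}\big(t^{q_1-p}+t^{q_2-p}\big).
\end{equation}
In particular, $A(\sigma)$ is well defined. Set
\begin{equation}\label{eq:rho}
d_N(\sigma)=\frac1N\log\E\big|\det(A(\sigma)+G)\big|,\qquad
\rho_N(\sigma)=\frac{a(\sigma)}{\sqrt p}\Big(\frac{p-1}{2\pi t_\sigma^2}\Big)^{N/2}
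e^{N(d_N(\sigma)-f(L_\sigma))}.
\end{equation}
These do not depend on the choice of $B$, as $G$ is orthogonally invariant. For a
Borel set $\fE\subseteq\cP(\R)$, let
\[
Z_N(\fE)=\int_{\{\sigma\ne0\,\mid\,L_\sigma\in\fE\}}\rho_N(\sigma)\,d\sigma .
\]

\begin{proposition}\label{prop:KR}
We have $\Crt_N(\R)=\Crt_N([0,\infty))$ and, for all $u\ge0$,
\[
\E\big[\Crt_N([Nu,\infty))\big]=\mathbf 1_{\{u=0\}}+Z_N(\fD(u)).
\]
\end{proposition}

\subsection{Covariance Structure}

\begin{lemma}\label{lem:cov}
The vector $\nabla X_N(\sigma)$ has covariance
$pt^{2p-2}(I_N+(p-1)\hat\sigma\hat\sigma^\top)$. The matrix
$B^\top\nabla^2X_N(\sigma)B$ is independent of it and has the law of $\kappa G$.
\end{lemma}

\begin{proof}
We differentiate $\E[X_N(x)X_N(y)]=N^{1-p}\lan{x,y}^p$. One derivative in each
variable gives the first claim. For $v,w\perp\sigma$, two derivatives in $x$ give
\[
\E\big[\partial_v\partial_wX_N(\sigma)\,X_N(y)\big]
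=N^{1-p}p(p-1)\lan{\sigma,y}^{p-2}\lan{v,y}\lan{w,y}.
\]
At $y=\sigma$, the gradient of the right side vanishes, which proves independence.
Its second derivative there in directions $v',w'$ is
$\kappa^2N^{-1}(\lan{v,v'}\lan{w,w'}+\lan{v,w'}\lan{w,v'})$, the covariance of
$\kappa G$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:KR}}

\noindent Since $X_N$ is homogeneous of degree $p$, Euler's identity gives
\begin{equation}\label{eq:euler}
\lan{\nabla X_N(\sigma),\sigma}=pX_N(\sigma),\qquad
\nabla^2X_N(\sigma)\,\sigma=(p-1)\nabla X_N(\sigma).
\end{equation}
At a critical point, $\nabla X_N(\sigma)=(V'(\sigma_i))_{i\le N}$, so
$H_N(\sigma)=N\int U\,dL_\sigma$. This is nonnegative by \ref{V2}, and it is at least
$Nu$ exactly when $L_\sigma\in\fD(u)$. The origin is always a critical point, with
energy $0$, and accounts for the term $\mathbf 1_{\{u=0\}}$.

We count the other critical points by applying Theorem \ref{thm:KR} to the $C^1$
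field $\nabla H_N$ on $\R^N\setminus\{0\}$. To check its last hypothesis, let
$g\in\R^{N^p}$ be the vector of couplings. By Lemma \ref{lem:cov}, the linear map
$g\mapsto\nabla X_N(\sigma)$ is onto for $\sigma\ne0$. Therefore
$\{(g,\sigma)\mid\sigma\ne0,\ \nabla H_N(\sigma)=0\}$ is a $C^1$ manifold of dimension
$N^p$. Its projection $(g,\sigma)\mapsto g$ is singular exactly where
$\det\nabla^2H_N(\sigma)=0$. By Sard's theorem for $C^1$ maps in equal dimensions,
almost surely no nonzero critical point is degenerate.

It remains to identify the Kac-Rice integrand with $\rho_N$. The covariance matrix in
Lemma \ref{lem:cov} has determinant $p(pt^{2p-2})^N$ and inverse
$(pt^{2p-2})^{-1}(I_N-\frac{p-1}p\hat\sigma\hat\sigma^\top)$. Thus the density of
$\nabla H_N(\sigma)$ at $0$ equals
\begin{equation}\label{eq:density}
p^{-1/2}\big(2\pi pt^{2p-2}\big)^{-N/2}e^{-Nf(L_\sigma)}.
\end{equation}
Condition on $\nabla H_N(\sigma)=0$. The second identity in \eqref{eq:euler} becomes
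$-\kappa^{-1}\nabla^2H_N(\sigma)\hat\sigma=S\hat\sigma$, while the law of
$B^\top\nabla^2X_N(\sigma)B$ is unchanged. In the basis $(\hat\sigma,B)$, the matrix
$-\kappa^{-1}\nabla^2H_N(\sigma)$ is therefore distributed as
\[
\begin{pmatrix}a&b^\top\\ b&B^\top DB+G\end{pmatrix},
\]
whose determinant is $a\det(A(\sigma)+G)$. So the conditional mean of
$|\det\nabla^2H_N(\sigma)|$ is $\kappa^Na\,e^{Nd_N(\sigma)}$. Its product with
\eqref{eq:density} is $\rho_N(\sigma)$. \qed

\section{Asymptotics of the Determinant}\label{sec:det}

\noindent This section proves the following two properties of $d_N$.

\begin{proposition}\label{prop:det}\
\begin{enumerate}[label=(\roman*)]
\item For all $N\ge2$ and $\sigma\ne0$, we have $d_N(\sigma)\le C(1+t_\sigma^\beta)$.
\item Let $N\to\infty$ along any sequence of integers. If
$\sigma^N\in\R^N\setminus\{0\}$ satisfy $L_{\sigma^N}\to\mu$ and
$t_{\sigma^N}\to t\in[0,\infty)$, then $d_N(\sigma^N)\to\Phi((g_t)_*\mu)$, and this
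limit is finite.
\end{enumerate}
\end{proposition}

Applying (ii) to i.i.d.\ samples from $\mu$ shows in particular that $\Lambda(\mu)$
is finite for $\mu\in\cP_r(\R)\setminus\{\delta_0\}$.

\subsection{Bounds for a Deformed GOE Matrix}

\begin{lemma}\label{lem:GOE}
Let $A$ be a deterministic symmetric $n\times n$ matrix and $\bar\mu=\E\mu_{A+G}$. For
every $\eta>0$,
\begin{gather}
\bar\mu([-\eta,\eta])\le3\sqrt\eta,\label{eq:small}\\
m_\alpha(\bar\mu)\le m_\alpha(\mu_A)+1,\label{eq:large}\\
\int\log|\lambda|\,d\bar\mu\le\frac1n\log\E|\det(A+G)|
\le\int\log|\lambda+i\eta|\,d\bar\mu+\frac1{4n\eta^2}.\label{eq:sandwich}
\end{gather}
\end{lemma}

\begin{proof}
Write $Y=A+G$ and $\lambda_j=\lambda_j(Y)$, and let $k$ be the number of eigenvalues of
$Y$ in $[-\eta,\eta]$. Take $\chi(x)=\arctan(x/\eta)$. By Proposition
\ref{prop:matrix}(i), the vector field $Y\mapsto\chi(Y)$ on symmetric matrices has
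bounded derivative and divergence $\sum_{j\le l}\chi[\lambda_j,\lambda_l]$. All these
divided differences are nonnegative, and those with
$\lambda_j,\lambda_l\in[-\eta,\eta]$ are at least $1/(2\eta)$. Gaussian integration by
parts and the Cauchy-Schwarz inequality yield
\[
\frac{\E k^2}{2N\eta}\le\frac2N\,\E\sum_{j\le l}\chi[\lambda_j,\lambda_l]
=\E\Tr\big(G\chi(Y)\big)\le\frac\pi2\sqrt n\,\E\|G\|_{\mathrm F}\le\frac{\pi n}2 .
\]
Since $N\le2n$, we obtain $\E k/n\le\sqrt{2\pi\eta}$, which proves \eqref{eq:small}.

Next, $|\lambda_j|^\alpha\le|\lambda_j(A)|^\alpha+|\lambda_j-\lambda_j(A)|^\alpha$,
and Proposition \ref{prop:matrix}(ii) gives
$n^{-1}\E\sum_j|\lambda_j-\lambda_j(A)|^2\le1$. Now \eqref{eq:large} follows from
Jensen's inequality.

The first inequality in \eqref{eq:sandwich} is also Jensen's. For the second, note
that $|\det Y|\le e^F$ with $F=\sum_j\log|\lambda_j+i\eta|$. The function
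$x\mapsto\log|x+i\eta|$ is $(2\eta)^{-1}$-Lipschitz. By Proposition
\ref{prop:matrix}(ii), $F$ is a Lipschitz function of the standard Gaussian vector
$\sqrt{N/2}\,G$, with constant at most $\sqrt{2n/N}/(2\eta)\le1/(\sqrt2\eta)$. Theorem
\ref{thm:conc} gives $\log\E e^F\le\E F+1/(4\eta^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}

\noindent We first compare $A(\sigma)$ with $D$. For $y\in\R^n$ and $x=By$, the
Cauchy-Schwarz inequality and \eqref{eq:S} give
$\lan{b,y}^2=\lan{S\hat\sigma,x}^2\le a\lan{Sx,x}\le a\lan{Dx,x}$. Hence
$0\preceq A(\sigma)\preceq B^\top DB$, and these two matrices differ by rank at most
one. By Proposition \ref{prop:matrix}(iii), we have
$0\le\lambda_j(A(\sigma))\le\lambda_{j+1}(D)$, and the eigenvalue counting functions of
$A(\sigma)$ and $D$ differ by at most $2$. In particular,
\begin{equation}\label{eq:moment}
m_\alpha(\mu_{A(\sigma)})\le2m_\alpha(\mu_D)
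\le C\sum_{j=1}^2t_\sigma^{\alpha(2-p)}m_{\alpha(q_j-2)}(L_\sigma)
\le C\sum_{j=1}^2t_\sigma^{\alpha(q_j-p)},
\end{equation}
where the second inequality uses \ref{V1}, and the third uses Jensen's inequality and
$0<\alpha(q_j-2)<2$.

Since $\log|\lambda+i|\le\log(1+|\lambda|)\le|\lambda|^\alpha/\alpha$, part (i) follows
from \eqref{eq:sandwich} with $\eta=1$, together with \eqref{eq:large} and
\eqref{eq:moment}.

For (ii), the measures $\mu_D=(g_{t_{\sigma^N}})_*L_{\sigma^N}$ converge to
$\nu=(g_t)_*\mu$. This follows from the continuity of $V''$ if $t>0$, and from
\eqref{eq:moment} if $t=0$. The comparison of counting functions gives
$\mu_{A(\sigma^N)}\to\nu$. By Theorem \ref{thm:pastur},
\[
\bar\mu_N:=\E\mu_{A(\sigma^N)+G}\longrightarrow\nu\boxplus\msc .
\]
By \eqref{eq:large} and \eqref{eq:moment}, $K=\sup_Nm_\alpha(\bar\mu_N)$ is finite.
By \eqref{eq:small}, the limit has no atom at $0$, and
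\[
\bar\mu_N\big(\big\{\lambda\;\big|\;\big|\log|\lambda|\big|>s\big\}\big)
\le3e^{-s/2}+Ke^{-\alpha s}\qquad\text{for all }s>0.
\]
Thus $\log|\lambda|$, and also $\log|\lambda+i\eta|$ for fixed $\eta$, is uniformly
integrable with respect to $(\bar\mu_N)$. It follows that $\Phi(\nu)$ is finite and
that we may pass to the limit in \eqref{eq:sandwich}:
\[
\Phi(\nu)\le\liminf_Nd_N(\sigma^N)\le\limsup_Nd_N(\sigma^N)
\le\int\log|\lambda+i\eta|\,(\nu\boxplus\msc)(d\lambda).
\]
As $\eta\downarrow0$, the right side decreases to $\Phi(\nu)$. \qed

\section{Establishing the Variational Formula}\label{sec:var}

\subsection{Auxiliary Lemmas}

\noindent For $M<\infty$, the set $\{m_r\le M\}\subseteq\cP(\R)$ is tight and closed,
hence compact. Because $r>q_2>2$, uniform integrability and \ref{V1} show that
\begin{equation}\label{eq:cont}
m_2(\mu),\quad\int xV'(x)\,d\mu,\quad\int U\,d\mu\qquad
\text{are continuous in $\mu$ on }\{m_r\le M\}.
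\end{equation}

\begin{lemma}\label{lem:rho}
Let $N\to\infty$ along any sequence of integers. Suppose that
$L_{\sigma^N}\to\mu\ne\delta_0$ and that $m_r(L_{\sigma^N})$ is bounded. Then
$\limsup_NN^{-1}\log\rho_N(\sigma^N)\le\Lambda(\mu)$. If moreover
$m_r(L_{\sigma^N})\to m_r(\mu)$, then $N^{-1}\log\rho_N(\sigma^N)\to\Lambda(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cont}, $t_{\sigma^N}\to t=\sqrt{m_2(\mu)}>0$ and
$\int xV'\,dL_{\sigma^N}\to\int xV'\,d\mu$. Then $N^{-1}\log a(\sigma^N)\to0$ by
\eqref{eq:a}, and $d_N(\sigma^N)\to\Phi((g_t)_*\mu)$ by Proposition
\ref{prop:det}(ii). The only term left in \eqref{eq:rho} is
$\int(V')^2\,dL_{\sigma^N}$, which enters the exponent with a negative coefficient.
As $(V')^2$ is continuous and nonnegative, the lower limit of this term is at least
$\int(V')^2\,d\mu$. If the $r$-th moments converge to $m_r(\mu)$, then
$V'(x)^2\le C(1+|x|^r)$ is uniformly integrable, and the term converges to
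$\int(V')^2\,d\mu$.
\end{proof}

The second lemma handles very large and very small configurations. Let $\gamma_t$ be
the centered Gaussian law with variance $t^2$.

\begin{lemma}\label{lem:ends}
We have $\limsup_NN^{-1}\log Z_N(\cP(\R))<\infty$, and
\begin{enumerate}[label=(\roman*)]
\item $\lim_{M\to\infty}\limsup_NN^{-1}\log Z_N(\{m_r>M\})=-\infty$;
\item $\lim_{\delta\downarrow0}\limsup_NN^{-1}\log Z_N(\{m_2<\delta^2\})
\le\frac12\log(p-1)$;
\item $\lim_{t\downarrow0}\cI(\gamma_t)=\frac12\log(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:a}, polar coordinates, and Stirling's formula,
\[
\int_{\R^N}\frac{a(\sigma)e^{-t_\sigma^\beta}}{t_\sigma^N}\,d\sigma
\le CN^{q_2/2}\,\frac{2(\pi N)^{N/2}}{\Gamma(N/2)}
\int_0^\infty\big(t^{q_1-p}+t^{q_2-p}\big)e^{-t^\beta}\,\frac{dt}t
=(2\pi e)^{N/2}e^{o(N)},
\]
where the last integral is finite because $q_1>p$. Consequently, for any Borel set
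$\fE$,
\begin{equation}\label{eq:crude}
\frac1N\log Z_N(\fE)\le\frac12\log(p-1)+\frac12
+\sup_{\sigma\ne0,\,L_\sigma\in\fE}
\Big(d_N(\sigma)-f(L_\sigma)+\frac{t_\sigma^\beta}N\Big)+o(1).
\end{equation}
Put $R=m_r(L_\sigma)^{1/r}\ge t_\sigma$. The Cauchy-Schwarz inequality and \ref{V1}
give
\[
f(L_\sigma)\ge\frac{\int(V')^2\,dL_\sigma}{2p^2t_\sigma^{2p-2}}
\ge cR^{r-(2p-2)}=cR^{2\beta}.
\]
By Proposition \ref{prop:det}(i), the expression under the supremum in
\eqref{eq:crude} is at most $C(1+R^\beta)-cR^{2\beta}$. This is bounded above and tends
to $-\infty$ as $R\to\infty$, which proves the first assertion and (i).

Next, define
\[
\omega(\delta)=\limsup_{N\to\infty}\sup_{0<t_\sigma<\delta}
\Big|d_N(\sigma)+\frac12\Big|.
\]
If $t_{\sigma^N}\to0$ along a sequence of integers, then $L_{\sigma^N}\to\delta_0$, and
Proposition \ref{prop:det}(ii) gives
$d_N(\sigma^N)\to\int\log|\lambda|\,d\msc=-\frac12$. Hence $\omega(\delta)\to0$ as
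$\delta\downarrow0$. Since $f\ge0$, (ii) follows from \eqref{eq:crude}.

Finally, $h(\gamma_t)=\frac12\log(2\pi et^2)$, so
\[
\cI(\gamma_t)=\frac12\log(p-1)-f(\gamma_t)
+\Big(\Phi\big((g_t)_*\gamma_t\big)+\frac12\Big).
\]
By \ref{V1}, $0\le f(\gamma_t)\le C(t^{2(q_1-p)}+t^{2(q_2-p)})$. Proposition
\ref{prop:det}(ii), applied to i.i.d.\ samples from $\gamma_t$, bounds the absolute
value of the last bracket by $\omega(2t)$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent We begin with the lower bound.

\begin{proposition}\label{prop:lower}
If $u\ge0$ and $\mu\in\cP_r(\R)\cap\fD(u)$, then
$\liminf_NN^{-1}\log Z_N(\fD(u))\ge\cI(\mu)$.
\end{proposition}

\begin{proof}
We may assume that $\cI(\mu)>-\infty$, so that $\mu$ has a density $\psi$ and finite
entropy. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$, and put
$\xi^N=(\xi_1,\dots,\xi_N)$. The function $U$ is even, and \ref{V3} gives
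$U'(x)\ge p^{-1}(q-p)V'(x)>0$ for $x>0$. Thus $\E U(s\xi_1)>u$ for each fixed $s>1$,
and $\mathbb P(L_{s\xi^N}\in\fD(u))\to1$ by the law of large numbers. We can therefore
choose deterministic $s_N\downarrow1$ so slowly that $\sigma^N=s_N\xi^N$ satisfies
$\mathbb P(L_{\sigma^N}\in\fD(u))\to1$.

Almost surely, $L_{\sigma^N}\to\mu$, $m_r(L_{\sigma^N})\to m_r(\mu)$, and
$N^{-1}\sum_i\log\psi(\xi_i)\to-h(\mu)$. By Lemma \ref{lem:rho},
\[
W_N:=\frac1N\log\frac{s_N^N\,\rho_N(\sigma^N)}{\prod_{i\le N}\psi(\xi_i)}
\longrightarrow\Lambda(\mu)+h(\mu)=\cI(\mu)\qquad\text{almost surely.}
\]
The density of $\sigma^N$, evaluated at $\sigma^N$, is $s_N^{-N}\prod_i\psi(\xi_i)$.
Hence, for every $\epsilon>0$ and all large $N$,
\[
Z_N(\fD(u))\ge\E\big[e^{NW_N}\mathbf 1_{\{L_{\sigma^N}\in\fD(u)\}}\big]
\ge\tfrac12e^{N(\cI(\mu)-\epsilon)}.\qedhere
\]
\end{proof}

Next comes the upper bound on compact sets.

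\begin{proposition}\label{prop:upper}
If $\fK$ is a closed subset of $\{m_r\le M\}$ and $\delta_0\notin\fK$, then
\[
\limsup_{N\to\infty}\frac1N\log Z_N(\fK)\le\sup_{\mu\in\fK}\cI(\mu).
\]
\end{proposition}

\begin{proof}
Fix $\mu\in\fK$ and let
$\fB_\epsilon=\{\nu\in\fK\mid d_{\mathrm L}(\nu,\mu)\le\epsilon\}$. First,
\begin{equation}\label{eq:height}
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}\sup_{L_\sigma\in\fB_\epsilon}
\frac1N\log\rho_N(\sigma)\le\Lambda(\mu),
\end{equation}
since otherwise a diagonal choice of $N$ and $\sigma^N$ would contradict Lemma
\ref{lem:rho}. Second, comparing Lebesgue measure with Gaussian measure,
\[
\Vol\{\sigma\mid L_\sigma\in\fB_\epsilon\}\le(2\pi)^{N/2}
\exp\Big(\frac N2\sup_{\fB_\epsilon}m_2\Big)\,
\mn^{\otimes N}\{\sigma\mid L_\sigma\in\fB_\epsilon\}.
\]
Apply Theorem \ref{thm:sanov} to the closed set $\fB_\epsilon$. As $m_2$ is continuous
on $\fK$ and $\KL(\cdot\,\|\,\mn)$ is lower semicontinuous, we get
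\begin{equation}\label{eq:volume}
\lim_{\epsilon\downarrow0}\limsup_{N\to\infty}
\frac1N\log\Vol\{\sigma\mid L_\sigma\in\fB_\epsilon\}\le h(\mu),
\end{equation}
also when $h(\mu)=-\infty$. Now let $y>\sup_\fK\cI$ be real. By \eqref{eq:height} and
\eqref{eq:volume}, each point of $\fK$ has a neighborhood $\fB$ in $\fK$ such that
$Z_N(\fB)\le e^{Ny}$ for all large $N$. Finitely many of these cover the compact set
$\fK$, and the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Denote the supremum in \eqref{eq:main} by $\Sigma(u)$. Propositions \ref{prop:KR} and
\ref{prop:lower} give the lower bound in \eqref{eq:main}. Proposition
\ref{prop:lower} and the first assertion of Lemma \ref{lem:ends} show that
$\Sigma(u)<\infty$. Also $\Sigma(u)>-\infty$, because $\gamma_t\in\fD(u)$ for large $t$.

For the upper bound, use Lemma \ref{lem:ends}(i) to fix $M$ with
$\limsup_NN^{-1}\log Z_N(\{m_r>M\})\le\Sigma(u)$. If $u>0$, the set
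$\fK=\fD(u)\cap\{m_r\le M\}$ is closed by \eqref{eq:cont} and does not contain
$\delta_0$. Since
\[
\E\big[\Crt_N([Nu,\infty))\big]\le Z_N(\fK)+Z_N(\{m_r>M\}),
\]
Proposition \ref{prop:upper} finishes this case. If $u=0$, take
$\fK=\{m_2\ge\delta^2,\ m_r\le M\}$ for $\delta>0$. Then
\[
\E\big[\Crt_N([0,\infty))\big]\le1+Z_N(\{m_2<\delta^2\})+Z_N(\fK)+Z_N(\{m_r>M\}).
\]
Let $N\to\infty$ and then $\delta\downarrow0$. By Proposition \ref{prop:upper} and
Lemma \ref{lem:ends}(ii), the exponential growth rate is at most
$\max\{0,\frac12\log(p-1),\Sigma(0)\}$. This maximum equals $\Sigma(0)$, since Lemma
\ref{lem:ends}(iii) gives $\Sigma(0)\ge\frac12\log(p-1)\ge0$. Thus \eqref{eq:main}
holds. The last statement of the theorem is the case $u=0$, because
$\fD(0)=\cP(\R)$ and $\Crt_N(\R)=\Crt_N([0,\infty))$.
\end{proof}

\appendix
\section{Classical Results}\label{app}

\begin{theorem}[{Kac-Rice formula \cite[Theorem 6.2]{AW}}]\label{thm:KR}
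Let $O\subseteq\R^N$ be open and let $F\colon O\to\R^N$ be a Gaussian field with $C^1$
paths. Suppose that each $F(x)$ is nondegenerate, with density $p_x$, and that almost
surely there is no $x\in O$ with $F(x)=0$ and $\det F'(x)=0$. Then the expected number
of zeros of $F$ in a Borel set $E\subseteq O$ is
\[
\int_E\E\big[|\det F'(x)|\;\big|\;F(x)=0\big]\,p_x(0)\,dx.
\]
\end{theorem}

\begin{theorem}[{Pastur \cite{Pas72}; see \cite[Section 2.2]{PS}}]\label{thm:pastur}
If $A_n$ are deterministic symmetric $n\times n$ matrices and $\mu_{A_n}$ converges
weakly to $\nu\in\cP(\R)$, then $\E\mu_{A_n+G}$ converges weakly to $\nu\boxplus\msc$.
\end{theorem}

In these references, the limit is described by the equation
$m(z)=\int(x-z-m(z))^{-1}\nu(dx)$ for its Stieltjes transform, which characterizes
$\nu\boxplus\msc$, see \cite{Bia97}. Our $G$ differs from the usual GOE matrix by the
factor $\sqrt{n/N}\to1$, which does not affect the limit. The statement along a
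subsequence follows by filling in the missing dimensions with diagonal matrices of
quantiles of $\nu$.

\begin{theorem}[{Sanov \cite[Theorem 6.2.10]{DZ}}]\label{thm:sanov}
The function $\KL(\cdot\,\|\,\mn)$ is weakly lower semicontinuous, and for every
weakly closed $\fE\subseteq\cP(\R)$,
\[
\limsup_{N\to\infty}\frac1N\log\mn^{\otimes N}\{\sigma\mid L_\sigma\in\fE\}
\le-\inf_{\mu\in\fE}\KL(\mu\,\|\,\mn).
\]
\end{theorem}

\begin{theorem}[{Gaussian concentration \cite[Theorem 5.5]{BLM}}]\label{thm:conc}
If $F$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then
$\log\E e^F\le\E F+\ell^2/2$.
\end{theorem}

\begin{proposition}[{\cite[Chapters III, V, VI]{Bha}}]\label{prop:matrix}
Let $Y,Y'$ be real symmetric matrices of the same size.
\begin{enumerate}[label=(\roman*)]
\item (Daleckii-Krein) For $\chi\in C^1(\R)$, put
$\chi[x,y]=(\chi(x)-\chi(y))/(x-y)$ and $\chi[x,x]=\chi'(x)$. The map
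$Y\mapsto\chi(Y)$ is $C^1$. In an orthonormal eigenbasis of $Y$, its derivative acts
by multiplying the $(j,l)$ entry by $\chi[\lambda_j(Y),\lambda_l(Y)]$.
\item (Hoffman-Wielandt)
$\sum_j|\lambda_j(Y)-\lambda_j(Y')|^2\le\|Y-Y'\|_{\mathrm F}^2$.
\item (Interlacing) If $Y_0$ is the compression of $Y$ to a hyperplane, then
$\lambda_j(Y)\le\lambda_j(Y_0)\le\lambda_{j+1}(Y)$. If $Y-Y'$ has rank at most one,
the numbers of eigenvalues of $Y$ and $Y'$ in any half-line differ by at most one.
\end{enumerate}
\end{proposition}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{APSSS} \textsc{Aizenman, M., Peled, R., Schenker, J., Shamis, M., and Sodin, S.}
Matrix regularizing effects of Gaussian perturbations.
\emph{Commun. Contemp. Math. 19} (2017), 1750028.

\bibitem{AB13} \textsc{Auffinger, A., and Ben Arous, G.}
Complexity of random smooth functions on the high-dimensional sphere.
\emph{Ann. Probab. 41} (2013), 4214--4247.

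\bibitem{ABC13} \textsc{Auffinger, A., Ben Arous, G., and \v{C}ern\'y, J.}
Random matrices and complexity of spin glasses.
\emph{Comm. Pure Appl. Math. 66} (2013), 165--201.

\bibitem{AW} \textsc{Aza\"{i}s, J.-M., and Wschebor, M.}
\emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{BM20} \textsc{Banna, M., and Mai, T.}
H\"older continuity of cumulative distribution functions for noncommutative
polynomials under finite free Fisher information.
\emph{J. Funct. Anal. 279} (2020). arXiv:1809.11153.

\bibitem{BCG24} \textsc{Belius, D., Concetti, F., and Genovese, G.}
On the determinant in Bray-Moore's TAP complexity formula. arXiv:2401.08529 (2024).

\bibitem{BBM22} \textsc{Ben Arous, G., Bourgade, P., and McKenna, B.}
Exponential growth of random determinants beyond invariance.
\emph{Probab. Math. Phys. 3} (2022), 731--789.

\bibitem{Bha} \textsc{Bhatia, R.} \emph{Matrix Analysis}. Springer, 1997.

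\bibitem{Bia97} \textsc{Biane, P.}
On the free convolution with a semi-circular distribution.
\emph{Indiana Univ. Math. J. 46} (1997), 705--718.

\bibitem{BLM} \textsc{Boucheron, S., Lugosi, G., and Massart, P.}
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CS16} \textsc{Charlesworth, I., and Shlyakhtenko, D.}
Free entropy dimension and regularity of non-commutative polynomials.
\emph{J. Funct. Anal. 271} (2016), 2274--2292.

\bibitem{CLS} \textsc{Chen, W.-K., Lu, T.-L., and Sen, A.}
Complexity of the $p$-spin Hamiltonian with a non-rotationally invariant potential.
arXiv:2602.11036 (2026).

\bibitem{DZ} \textsc{Dembo, A., and Zeitouni, O.}
\emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{Fyo04} \textsc{Fyodorov, Y. V.}
Complexity of random energy landscapes, glass transition, and absolute value of the
spectral determinant of random matrices. \emph{Phys. Rev. Lett. 92} (2004), 240601.

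\bibitem{FW07} \textsc{Fyodorov, Y. V., and Williams, I.}
Replica symmetry breaking condition exposed by random matrix calculation of landscape
complexity. \emph{J. Stat. Phys. 129} (2007), 1081--1116.

\bibitem{GZ00} \textsc{Guionnet, A., and Zeitouni, O.}
Concentration of the spectral measure for large matrices.
\emph{Electron. Commun. Probab. 5} (2000), 119--136.

\bibitem{Pas72} \textsc{Pastur, L. A.}
On the spectrum of random matrices. \emph{Theoret. and Math. Phys. 10} (1972), 67--74.

\bibitem{PS} \textsc{Pastur, L., and Shcherbina, M.}
\emph{Eigenvalue Distribution of Large Random Matrices}.
American Mathematical Society, 2011.

\end{thebibliography}}

\end{document}
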